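# The interference channel with source cooperation: the capacity region to within 4.55 bits

Claude

*Autonomous unpublished manuscript*

## Abstract

Yang and Tuninetti gave achievable regions for the two-user interference channel with generalized feedback. We strengthen their achievability result to three capacity theorems.

For their Gaussian model, we determine the whole capacity region to within $\log_2(70/3)<4.55$ bits per user, for all channel gains. The result extends to arbitrary MIMO channels, with the same gap per receive antenna. For every linear deterministic channel with generalized feedback, we determine the capacity region exactly. For injective deterministic channels with partial feedback of the interference, we show that their superposition region is the capacity region.

The main tool is a converse that extracts, from an arbitrary code, a four-way rate split obeying the decoding constraints of a single scheme.

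## 1. Previous results and what is new

In an interference channel with generalized feedback, each source overhears the channel and may use what it hears to cooperate. Yang and Tuninetti [1] proved a superposition inner bound (their Theorem 4.1) and a larger bound with cooperative private messages and binning (their Section 4.2). Zaidi [2] later gave an inner bound based on compress-and-forward. Outer bounds appear in [3–6, 9].

For the Gaussian model of [1, 3], with in-band cooperation and independent noises, the best approximations I know of concern single antennas.

- Prabhakaran and Viswanath [4] found the **sum** capacity to within 20 bits (quoted as 18 or 19 in later papers), assuming **equal** cooperation gains. A 2-bit gap is known for **symmetric** channels with strong cooperation [7].
- Cardone, Tuninetti, Knopp and Salim [8] treated **unilateral** cooperation. They obtained a 2-bit gap in regimes that, roughly, exclude weak interference at both destinations.
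- Cardone, Tuninetti and Knopp [9] completed the constant-gap characterization for **symmetric** channels with **unilateral** cooperation.

For out-of-band conferencing, Wang and Tse [10] found the capacity region to within 6.5 bits per user.

Exact regions are known for particular deterministic models. These include injective channels without feedback [11] and with full output feedback [12], shift-matrix channels with conferencing [10] or partial output feedback [13], and injective Z-channels with one-way cribbing [14]. For shift-matrix channels with equal in-band cooperation gains, [4] gives the sum capacity.

This paper proves the following.

1. **Theorem 1** gives the whole Gaussian capacity region to within a constant, with bilateral cooperation, no restriction on the gains, and any numbers of antennas. For single antennas it also reduces the sum-rate gap of [4] to less than 9.1 bits. The same proof reduces the gap of [10] from 6.5 to 4.55 bits.
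2. **Theorem 2** gives the exact capacity region for arbitrary channel matrices over a finite field.
3. **Theorem 3** shows that Theorem 4.1 of [1] is exactly tight on a class containing the deterministic channels of [11] and [12].

The code we use is a binning-free variant of those in [1, 4]. The new ingredients are the converse (Lemma 5) and one choice of inputs that matches it in every regime. We do not improve the 1- and 2-bit gaps known in special regimes.

## 2. Model and results

Throughout, $\{i,j\}=\{1,2\}$. The channel is memoryless, with input $X=(X_1,X_2)$. Destination $i$ observes $Y_i$, and **source $j$ observes $F_i$**. The messages $W_1,W_2$ are independent and uniform. At time $t$, the input $X_{it}$ is a function of $(W_i,F_j^{t-1})$. The capacity region is the closure of the set of rate pairs achievable with vanishing average error probability.

A *split* of $(R_1,R_2)$ is a representation

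$$R_i=e_i+s_i+u_i+p_i,\qquad e_i,s_i,u_i,p_i\ge0 .$$

The four parts are, in order, cooperative common, cooperative private, non-cooperative common and non-cooperative private.

All our regions have the same form. Let $\mathcal R(\kappa,\sigma,\lambda,\tau)$ be the set of rate pairs having a split such that, for $i=1,2$ and all $a,b,c\in\{0,1\}$,

$$
\begin{aligned}
e_i+s_i&\le\kappa_i, &&\text{(1a)}\\
s_i&\le\sigma_i, &&\text{(1b)}\\
p_i+a\,u_i+b\,u_j+c\,s_i&\le\lambda_i^{abc}, &&\text{(1c)}\\
R_i+e_j+u_j&\le\tau_i. &&\text{(1d)}
\end{aligned}
$$

### 2.1 Gaussian channels

Let

$$Y_i=H_iX+N_i,\qquad F_i=G_iX_i+N_i',\qquad H_i=[H_{i1}\ \ H_{i2}],$$

with arbitrary complex matrices. The four noises are independent $\mathcal{CN}(0,I)$ vectors, and $\frac1n\sum_t\mathbb E\|X_{it}\|^2\le1$. A source can subtract its own signal from what it hears, and powers can be absorbed into the gains. The scalar case is therefore the model of [1, Section 5].

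Logarithms are to base 2. Put $d_i=\max(\dim Y_i,\dim F_i)$ and

$$\psi(M)=\log\det(I+M),\qquad m(K,M)=K-KM^*(I+MKM^*)^{-1}MK .$$

Thus $m(K,M)$ is the conditional covariance of a $\mathcal{CN}(0,K)$ vector observed through $M$ in unit white noise.

Call a covariance matrix $K$ of $X$ *admissible* if its diagonal blocks satisfy $\operatorname{tr}K_i\le1$. For such $K$ define

$$A_i=m(K,H_j),\quad B_i=m(K_i,G_i),\quad C_i=m\!\left(K_i,\begin{bmatrix}G_i\\H_{ji}\end{bmatrix}\right),\quad D_i=m(K_i,H_{ji}),$$

$$\Lambda_i^{abc}=H_{ii}\big((1-a)C_i+aB_i\big)H_{ii}^*+b\,H_{ij}B_jH_{ij}^*+c\,H_iA_iH_i^* .$$

Let $\mathcal O$ be the union, over admissible $K$, of the regions $\mathcal R(\kappa,\sigma,\lambda,\tau)$ with

$$
\begin{aligned}
\kappa_i&=\psi(G_iK_iG_i^*),&\qquad \sigma_i&=\psi(G_iD_iG_i^*),\\
\lambda_i^{abc}&=\psi(\Lambda_i^{abc})+c\,d_i\log\tfrac94,& \tau_i&=\psi(H_iKH_i^*).
\end{aligned}\tag{2}
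$$

**Theorem 1.** *The capacity region is contained in $\mathcal O$. If $(R_1,R_2)\in\mathcal O$, then $\big((R_1-\Delta_1)^+,(R_2-\Delta_2)^+\big)$ is in the capacity region, where*

$$\Delta_i=d_i\log\tfrac{70}{3}<4.55\,d_i .$$

### 2.2 Linear deterministic channels

Let $Y_i=H_iX$ and $F_i=G_iX_i$, with arbitrary matrices over a finite field $\mathbb F$. Measure rates in units of $\log|\mathbb F|$. Since a source knows its own input, this covers every linear generalized feedback, including conferencing and feedback from either destination.

Define

$$\mathcal A_i=\ker H_j,\qquad \mathcal B_i=\ker G_i,\qquad \mathcal D_i=\ker H_{ji},\qquad \mathcal C_i=\mathcal B_i\cap\mathcal D_i .$$

The last three lie in the input space of source $i$, which we regard as a subspace of the joint input space.

**Theorem 2.** *The capacity region is $\mathcal R(\kappa,\sigma,\lambda,\tau)$ with*

$$\kappa_i=\operatorname{rank}G_i,\qquad \sigma_i=\dim G_i\mathcal D_i,\qquad \tau_i=\operatorname{rank}H_i,$$

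$$\lambda_i^{abc}=\dim H_i(\mathcal C_i+a\mathcal B_i+b\mathcal B_j+c\mathcal A_i).$$

### 2.3 Injective deterministic channels

Let the alphabets be finite. Suppose that the interference $L_i$ is a function of $X_i$, and that $Y_j=\varphi_j(X_j,L_i)$ with $\varphi_j(x_j,\cdot)$ injective for every $x_j$. Suppose also that $F_i$ is an arbitrary function of $L_i$.

**Theorem 3.** *The capacity region equals the region of [1, Theorem 4.1]. It is the union, over $P_QP_{X_1|Q}P_{X_2|Q}$ with $|\mathcal Q|\le|\mathcal X_1||\mathcal X_2|+10$, of $\mathcal R(\kappa,\sigma,\lambda,\tau)$ with*

$$\kappa_i=H(F_i|Q),\qquad\sigma_i=0,\qquad\tau_i=H(Y_i),$$

$$\lambda_i^{abc}=H(Y_i\mid Q,F_1,F_2,\ L_i\text{ if }a=0,\ L_j\text{ if }b=0).$$

## 3. The code

This section applies to any memoryless channel with generalized feedback. Take a distribution

$$P_Q\prod_{i=1}^2P_{S_i|Q}\,P_{V_iU_iT_i|Q}\,P_{Z_i|QV_i}\,P_{X_i|QS_1S_2V_iZ_iU_iT_i}.$$

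Put $\Theta_i=(Q,V_1,V_2,U_1,U_2,Z_i,S_i,T_i)$ and

$$
\begin{aligned}
\hat\kappa_i&=I(V_i,Z_i;F_i\mid Q,S_1,S_2,X_j),\\
\hat\sigma_i&=I(Z_i;F_i\mid Q,S_1,S_2,X_j,V_i),\\
\hat\lambda_i^{abc}&=I(\Theta_i;Y_i\mid Q,V_1,V_2,Z_i,\ U_i\text{ if }a=0,\ U_j\text{ if }b=0,\ S_i\text{ if }c=0),\\
\hat\tau_i&=I(\Theta_i;Y_i).
\end{aligned}
$$

Call an inequality of (1) with index $i$ *idle* if all the rates of user $i$ that occur in it are zero.

**Proposition 4.** *If a split satisfies every non-idle inequality of (1) with right-hand sides $(\hat\kappa,\hat\sigma,\hat\lambda,\hat\tau)$, then $(R_1,R_2)$ is in the capacity region.*

When $S_i$ and $Z_i$ are constant, (1) is the system from which Theorem 4.1 of [1] is obtained by eliminating the split rates.

*Proof.* Scale all rates by a factor slightly below one, so that the non-idle inequalities become strict.

*Codebooks.* Use $J$ blocks of length $n$. In block $\ell$, user $i$ has indices $w^e_{i\ell},w^s_{i\ell},w^u_{i\ell},w^p_{i\ell}$ of rates $e_i,s_i,u_i,p_i$. The cooperative indices $w^e,w^s$ are fixed for $\ell=0$ and $\ell=J$. The resulting rate loss vanishes as $J\to\infty$.

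Write $k=(w^e_{1,\ell-1},w^e_{2,\ell-1})$. For each block, draw an independent superposition codebook from the given distribution, indexed as follows:

$$Q(k),\qquad S_i(k,w^s_{i,\ell-1}),\qquad V_i(k,w^e_{i\ell}),\qquad Z_i(k,w^e_{i\ell},w^s_{i\ell}),$$

$$U_i(k,w^e_{i\ell},w^u_{i\ell}),\qquad T_i(k,w^e_{i\ell},w^u_{i\ell},w^s_{i,\ell-1},w^p_{i\ell}).$$

For each combination of indices, draw $X_i$ symbol by symbol from its conditional law.

Each decoder accepts a candidate if the information densities corresponding to its mutual informations above all exceed $n$ times their means, minus $n\eta$. The true candidate is accepted with probability tending to one.

Suppose the wrong codewords of a candidate have their nominal conditional law given the correct ones, and are conditionally independent of the observation. By a change of measure, the candidate is then accepted with probability at most $2^{-n(I-\eta)}$, where $I$ is the corresponding conditional mutual information. To bound the probability of a first error, we may assume that earlier decoding steps were correct.

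*Sources.* After block $\ell$, source $j$ knows $Q,S_1,S_2,X_j$ and decodes $(w^e_{i\ell},w^s_{i\ell})$. Candidates with the first index wrong are excluded by (1a). Those with only the second index wrong are excluded by (1b). Both sources then know the codewords $Q,S_1,S_2$ of the next block.

*Destinations.* Destination $i$ decodes backwards. At block $\ell$ it knows $w^e_{1\ell},w^e_{2\ell},w^s_{i\ell}$. It seeks the unique $(k,w^s_{i,\ell-1},w^u_{i\ell},w^p_{i\ell})$ that is accepted with some $w^u_{j\ell}$.

If $k$ is wrong, all codewords of the candidate are independent of $Y_i$. There are at most $2^{n(R_i+e_j+u_j)}$ such candidates, so (1d) excludes them.

If $k$ is correct, let $a,b,c$ indicate whether $w^u_{i\ell}$, $w^u_{j\ell}$, $w^s_{i,\ell-1}$, respectively, are wrong. An erroneous candidate always has a wrong $T_i$. Its correct codewords are exactly those in the conditioning of $\hat\lambda_i^{abc}$. There are at most $2^{n(p_i+au_i+bu_j+cs_i)}$ such candidates, so (1c) excludes them.

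An idle inequality among (1a)–(1c) corresponds to an empty set of erroneous candidates. If (1d) is idle, destination $i$ has nothing to decode.

For Gaussian inputs under a power constraint, first reduce the power slightly. Then replace any codeword that violates the constraint by zero. This affects a transmission with vanishing probability. ∎

## 4. Every code has a split

Assume that $Y_j=\varphi_j(X_j,L_i)$ with $\varphi_j(x_j,\cdot)$ injective, and that $(F_1,L_1,F_2,L_2)$ has conditional law

$$\prod_{i=1}^2P_{F_i|X_i}\,P_{L_i|X_i}. \tag{3}$$

All three models of Section 2 have this form. In the Gaussian model $L_i=H_{ji}X_i+N_j$, and in the linear model $L_i=H_{ji}X_i$.

Fix a code of length $n$ with $H(W_i)=nR_i$ and $H(W_i|Y_i^n)\le n\varepsilon$. By Fano's inequality, $\varepsilon\to0$ along any reliable sequence of codes. In converse arguments, symbols without a time index denote whole sequences. We call $F=(F_1,F_2)$ the *transcript*.

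We use two facts.

**(M)** Given $X$, the sequences $L_1,L_2$ are independent of each other and of $(W_1,W_2,F)$. This follows from (3), because the encoders never observe $L_1$ or $L_2$.

**(I)** For each $t$, the messages are independent given $F^t$. Moreover, $(W_1,X_1,L_1)$ and $(W_2,X_2,L_2)$ are independent given $F$.

To prove (I), note that the joint law of $(W_1,W_2,F^t)$ is

$$\prod_{i=1}^2\Big[P(w_i)\prod_{r\le t}P\big(f_{ir}\mid x_{ir}(w_i,f_j^{r-1})\big)\Big].$$

For fixed $f^t$ this factors in $w_1$ and $w_2$. The second assertion follows from (3) and (M), since $X_i$ is a function of $(W_i,F)$. This observation goes back to Willems [15] and is used in [4, 10].

Define a split of $(R_1,R_2)$ by

$$
\begin{aligned}
np_i&=H(W_i|F,L_i),&\qquad ne_i&=\min\{I(W_i;F),\ I(F;Y_j|W_j)\},\\
nu_i&=I(W_i;L_i|F),& ns_i&=I(W_i;F)-ne_i .
\end{aligned}\tag{4}
$$

These four numbers are nonnegative and sum to $nR_i$.

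Given $(F,W_j)$, the input $X_j$ is known, so $Y_j$ is equivalent to $L_i$. By (I) and (M),

$$nu_i=I(X;Y_j|F,W_j)=I(X;Y_j|F,W_j,L_j). \tag{5}$$

By (M) and the chain rule,

$$I(X;Y_j|W_j)=I(F;Y_j|W_j)+nu_i\ \ge\ n(e_i+u_i). \tag{6}$$

If $s_i>0$, then $ne_i=I(F;Y_j|W_j)$, and (6) holds with equality.

**Lemma 5.** *For $a,b\in\{0,1\}$, let $\Omega_i^{ab}$ consist of $F$, together with $L_i$ if $a=0$ and $X_j$ if $b=0$. The split (4) satisfies*

$$
\begin{aligned}
n(e_i+s_i)&\le\sum_tI(X_{it};F_{it}|F^{t-1})\le\sum_tI(X_{it};F_{it}), &&\text{(7a)}\\
ns_i&\le\sum_tI(X_{it};F_{it}|L_{it}), &&\text{(7b)}\\
n(p_i+au_i+bu_j)&\le I(X;Y_i|\Omega_i^{ab})+n\varepsilon, &&\text{(7c)}\\
n(R_i+e_j+u_j)&\le I(X;Y_i)+n\varepsilon. &&\text{(7d)}
\end{aligned}
$$

*Suppose further that $s_i>0$, and let $\tilde Y$ be any function of $Y_i$ and independent randomness. Then*

$$
\begin{aligned}
n(p_i+au_i+bu_j+s_i)\le{}& I(X;Y_i|\tilde Y)+I(X;\tilde Y|Y_j,W_j)\\
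&+a\,I(X;\tilde Y|F,W_j)+b\,I(X;\tilde Y|F,W_i)+n\varepsilon .
\end{aligned}\tag{7e}
$$

The side information $L_i$ is that of El Gamal and Costa [11]. The coarse output $\tilde Y$ is related to the splitting of a received signal into two parts in [10].

*Proof.* Take $i=1$.

*(7a).* By (I), $I(W_1;F)=I(W_1;F|W_2)$. The pair $(W_2,F^{t-1})$ determines $X_{2t}$, so $F_{2t}$ contributes nothing in the chain rule. Hence

$$n(e_1+s_1)=\sum_tI(W_1;F_{1t}|F^{t-1},W_2).$$

Both inequalities follow because $F_{1t}$ depends on the messages and the past only through $X_{1t}$.

*(7b).* We may assume $s_1>0$. By (5) and equality in (6),

$$ns_1=I(W_1;F,Y_2|W_2)-I(X;Y_2|W_2).$$

Let $\Pi_t=(W_2,F^{t-1},Y_2^{t-1})$, which determines $X_{2t}$. Dropping $F_{2t}$ as before,

$$
\begin{aligned}
I(W_1;F,Y_2|W_2)&\le\sum_tI(X_t;Y_{2t},F_{1t}|\Pi_t)\\
&=\sum_t\big[I(X_t;Y_{2t}|\Pi_t)+I(X_{1t};F_{1t}|L_{1t},\Pi_t)\big]\\
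&\le\sum_t\big[I(X_t;Y_{2t}|W_2,Y_2^{t-1})+I(X_{1t};F_{1t}|L_{1t})\big].
\end{aligned}
$$

The last step uses memorylessness. The first terms sum to at most $I(X;Y_2|W_2)$, which proves (7b).

*(7c).* Write $\Omega=\Omega_1^{ab}$. By (M),

$$I(X;Y_1|\Omega)=I(W_1;Y_1|\Omega)+I(X;Y_1|\Omega,W_1).$$

The first term is at least $H(W_1|\Omega)-n\varepsilon$, and $H(W_1|\Omega)=n(p_1+au_1)$ by (I). The second term is nonnegative, and it equals $nu_2$ when $b=1$, by (5).

*(7d).* Write $I(X;Y_1)=I(W_1;Y_1)+I(X;Y_1|W_1)$ and apply (6) to user 2.

*(7e).* Since $\tilde Y$ is degraded from $Y_1$,

$$
\begin{aligned}
I(X;Y_1|\tilde Y)&=I(W_1;Y_1|\tilde Y)+I(X;Y_1|\tilde Y,W_1)\\
&\ge nR_1-n\varepsilon-I(W_1;\tilde Y)+I(X;Y_1|\tilde Y,W_1).
\end{aligned}\tag{8}
$$

The last term is nonnegative. By (M) and (5), it also satisfies

$$I(X;Y_1|\tilde Y,W_1)\ge I(X;Y_1|\tilde Y,F,W_1)=nu_2-I(X;\tilde Y|F,W_1). \tag{9}$$

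The messages are independent, so $I(W_1;\tilde Y)\le I(X;\tilde Y|W_2)$. We bound this quantity in two ways, both using $s_1>0$. First, equality in (6) gives

$$I(X;\tilde Y|W_2)\le n(e_1+u_1)+I(X;\tilde Y|Y_2,W_2). \tag{10}$$

Second, since $ne_1=I(F;Y_2|W_2)$,

$$
\begin{aligned}
I(X;\tilde Y|W_2)&=I(F;\tilde Y|W_2)+I(X;\tilde Y|F,W_2)\\
&\le I(F;Y_2|W_2)+I(F;\tilde Y|Y_2,W_2)+I(X;\tilde Y|F,W_2)\\
&\le ne_1+I(X;\tilde Y|Y_2,W_2)+I(X;\tilde Y|F,W_2).
\end{aligned}\tag{11}
$$

In (8), use (10) if $a=0$ and (11) if $a=1$. For the last term of (8), use nonnegativity if $b=0$ and (9) if $b=1$. This gives (7e). ∎

In each application below, $\lambda_i^{ab1}\ge\lambda_i^{ab0}$. When $s_i=0$, the case $c=1$ of (1c) therefore follows from the case $c=0$, and (7e) is not needed.

## 5. Proof of Theorem 1

From the definition of $m$ and its meaning as a conditional covariance,

$$0\preceq m(K,M)\preceq K,\qquad M\,m(K,M)M^*\preceq I,\qquad C_i\preceq B_i,\qquad C_i\preceq D_i. \tag{12}$$

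### 5.1 Converse

Given a code, let $K=\frac1n\sum_t\mathbb E[X_tX_t^*]$. This matrix is admissible. For side information $\Omega$, let

$$E(\Omega)=\frac1n\sum_t\mathbb E\big[\operatorname{Cov}(X_t|\Omega)\big].$$

Suppose $O_t=HX_t+\tilde N_t$, where the noise is i.i.d. $\mathcal{CN}(0,\Gamma)$ and independent of $(X,\Omega)$. The Gaussian maximum-entropy bound and concavity of $\log\det$ give

$$\tfrac1nI(X;O|\Omega)\le\log\det\big(\Gamma+HE(\Omega)H^*\big)-\log\det\Gamma. \tag{13}$$

Now suppose $X_t$ is observed through a matrix $M$ in unit white noise independent of $X_t$. The fixed linear estimator $KM^*(I+MKM^*)^{-1}$ has time-averaged error matrix $m(K,M)$. A conditional mean based on at least these observations does no worse. The same holds for $X_i$, with $K_i$ in place of $K$. Hence

$$E(Y_2,W_2)\preceq A_1,\qquad E(F,W_2)\preceq\operatorname{diag}(B_1,0),\qquad E(F,W_1)\preceq\operatorname{diag}(0,B_2), \tag{14}$$

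$$E(\Omega_1^{ab})\preceq\operatorname{diag}\big((1-a)C_1+aB_1,\ bB_2\big). \tag{15}$$

In (15), the off-diagonal blocks vanish because $X_1$ and $X_2$ are independent given $\Omega_1^{ab}$, by (I).

We now evaluate Lemma 5 for $i=1$; user 2 is symmetric. Maximum entropy and concavity turn (7a) and (7d) into (1a) and (1d), up to $\varepsilon$. The same argument, with the linear estimator of $X_{1t}$ from $L_{1t}$, turns (7b) into (1b). Inequalities (7c), (13) and (15) give (1c) for $c=0$, up to $\varepsilon$.

It remains to treat $c=1$ when $s_1>0$. Put

$$M_1=H_1A_1H_1^*,\qquad M_2=aH_{11}B_1H_{11}^*,\qquad M_3=bH_{12}B_2H_{12}^*,$$

and $M=M_1+M_2+M_3\preceq\Lambda_1^{ab1}$. Obtain $\tilde Y$ by adding independent $\mathcal{CN}(0,\frac23M)$ noise to each symbol of $Y_1$. Its total noise covariance is $\Gamma=I+\frac23M$. Since $h(\tilde Y)\ge h(Y_1)$,

$$I(X;Y_1|\tilde Y)=I(X;Y_1)-I(X;\tilde Y)\le n\log\det\Gamma .$$

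Bound the other three terms of (7e) by (13) and (14). Concavity of $\log\det$ then gives

$$
\begin{aligned}
p_1+au_1+bu_2+s_1-\varepsilon
&\le\sum_{r=1}^3\log\det(\Gamma+M_r)-2\log\det\Gamma\\
&\le3\psi(M)-2\psi(\tfrac23M)\\
&\le\psi(M)+2d_1\log\tfrac32\ \le\ \lambda_1^{ab1}.
\end{aligned}
$$

Thus the split (4) satisfies (1) with the values (2), up to $\varepsilon$. Along a reliable sequence of codes, the matrices $K$ and the splits lie in compact sets, and the values (2) are continuous in $K$. A convergent subsequence shows that the limiting rate pair lies in $\mathcal O$. The same compactness shows that $\mathcal O$ is closed.

### 5.2 Choice of inputs

Fix an admissible $K$ and let

$$\alpha=\tfrac3{11},\qquad\beta=\tfrac4{11},\qquad\gamma=\tfrac2{11}.$$

Let $Q$ be constant. Take independent circularly symmetric Gaussian vectors with the following covariances.

| Variable | $T_i$ | $U_i$ | $Z_i$ | $V_i$ | $S_i$ |
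|---|---|---|---|---|---|
| Covariance | $\alpha C_i$ | $\alpha(B_i-C_i)$ | $\beta D_i$ | $\beta(K_i-D_i)$ | $\gamma A_i$ |

The vectors $S_i$ have components at both sources. Set

$$X=\begin{bmatrix}V_1+Z_1+U_1+T_1\\ V_2+Z_2+U_2+T_2\end{bmatrix}+S_1+S_2 . \tag{16}$$

By (12), $\operatorname{Cov}(X_i)\preceq(\alpha+\beta+2\gamma)K_i=K_i$, so the power constraints hold. Each signal that a node does not decode reaches it at or below the noise level. This follows the principle of [16, 17], with approximate zero-forcing for $S_i$ as in [4, 10].

We use one estimate repeatedly. If $d\times d$ covariance matrices satisfy $\Sigma\succeq I+\theta\Lambda$ and $0\prec\Sigma'\preceq\rho I$, with $\Lambda\succeq0$ and $0<\theta\le1$, then

$$\log\det\Sigma-\log\det\Sigma'\ge\psi(\Lambda)-d\log(\rho/\theta). \tag{17}$$

*Sources.* Given $(S_1,S_2,X_j,V_i,Z_i)$, the covariance of $F_i$ is $I+\alpha G_iB_iG_i^*\preceq\frac{14}{11}I$. Removing $Z_i$ from the conditioning adds $\beta G_iD_iG_i^*$. Removing both $V_i$ and $Z_i$ adds $\beta G_iK_iG_i^*$. With $\delta_i'=d_i\log\frac72$, (17) gives

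$$\hat\kappa_i\ge\kappa_i-\delta_i',\qquad\hat\sigma_i\ge\sigma_i-\delta_i'. \tag{18}$$

*Destinations.* Given $\Theta_i$, the covariance of $Y_i$ is

$$I+\alpha H_{ij}C_jH_{ij}^*+\beta H_{ij}D_jH_{ij}^*+\gamma H_iA_jH_i^*\preceq\tfrac{20}{11}I .$$

Under the conditioning in $\hat\lambda_i^{abc}$, the covariance of $Y_i$ is at least $I+\alpha\Lambda_i^{ab0}$ if $c=0$, and at least $I+\gamma\Lambda_i^{ab1}$ if $c=1$. Without conditioning it is at least $I+\frac\beta2H_iKH_i^*$, because $K\preceq2\operatorname{diag}(K_1,K_2)$.

The three ratios $\rho/\theta$ in (17) are $\frac{20}3$, $10$ and $10$. Put $\delta_i=d_i\log\frac{20}3$, so that $\delta_i+\delta_i'=\Delta_i$. Since $10\cdot\frac94<\frac{70}3$,

$$\hat\lambda_i^{ab0}\ge\lambda_i^{ab0}-\delta_i,\qquad\hat\lambda_i^{ab1}\ge\lambda_i^{ab1}-\Delta_i,\qquad\hat\tau_i\ge\tau_i-\Delta_i . \tag{19}$$

### 5.3 Adjusting the split

The next lemma absorbs all the losses in (18) and (19) at a total cost of $\Delta_i$ to user $i$.

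**Lemma 6.** *Let $e,s,u,p,\delta,\delta'\ge0$, $R=e+s+u+p$ and $\Delta=\delta+\delta'$. There are $e',s',u',p'\ge0$ with sum $(R-\Delta)^+$ such that, for $a\in\{0,1\}$:*

1. *$s'\le(s-\delta')^+$ and $e'+s'\le(e+s-\delta')^+$;*
2. *$u'\le u$ and $e'+u'\le e+u$;*
3. *$p'+au'\le(p+au-\delta)^+$;*
4. *if $s'>0$, then $p'+au'+s'\le p+au+s-\Delta$.*

*Proof.* Define, in this order,

$$p'=(p-\delta)^+,\qquad u'=(p+u-\delta)^+-p',$$

$$s'=(p+s-\Delta-p')^+,\qquad e'=(R-\Delta-p'-u'-s')^+ .$$

Then $0\le u'\le u$, and item 3 holds. Since $p'\ge p-\delta$, we have $s'\le(s-\delta')^+$. If $s'>0$, then $p'+s'=p+s-\Delta$, which gives item 4.

If $e'=0$, items 1 and 2 now follow. If $e'>0$, use $p'+u'\ge p+u-\delta$ and $p'+s'\ge p+s-\Delta$ to get

$$e'+s'=R-\Delta-(p'+u')\le e+s-\delta',$$

$$e'+u'=R-\Delta-(p'+s')\le e+u .$$

The four new rates sum to at least $(R-\Delta)^+$. Scale them down to equality, which preserves items 1–4. ∎

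Let $(R_1,R_2)\in\mathcal O$, with an associated $K$ and split. Apply Lemma 6 to each user $i$ with $\delta_i,\delta_i'$. We check the non-idle inequalities of Proposition 4.

- (1a) and (1b) follow from item 1 and (18).
- (1c) with $c=0$ follows from item 3 for user $i$, item 2 for user $j$, and (19).
- (1c) with $c=1$ and $s_i'>0$ follows in the same way from item 4. If $s_i'=0$, it follows from the case $c=0$, since $\hat\lambda_i^{ab1}\ge\hat\lambda_i^{ab0}$.
- If (1d) is not idle, the new rate of user $i$ is $R_i-\Delta_i$. The inequality then follows from item 2 for user $j$ and (19).

This proves Theorem 1. ∎

### 5.4 Conferencing links

Suppose that source $i$ also has a noiseless link of rate $\chi_i$ to source $j$. Then Theorem 1 holds with $\chi_i$ added to $\kappa_i$ and $\sigma_i$.

For the converse, include the link symbols in $X_i$ and $F_i$. Condition (3) still holds, and the right-hand sides of (7a) and (7b) grow by at most $n\chi_i$. The remaining estimates are unchanged.

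For achievability, send a random hash of $(w^e_{i\ell},w^s_{i\ell})$ of rate $\chi_i$ over the link. A wrong candidate matches it with probability $2^{-n\chi_i}$, which adds $\chi_i$ to $\hat\kappa_i$ and $\hat\sigma_i$.

Single antennas with $G_1=G_2=0$ give the model of [10], now with a gap below 4.55 bits.

## 6. Proofs of the exact results

### Proof of Theorem 2

*Converse.* Take $i=1$ in Lemma 5. Inequalities (7a) and (7d) give (1a) and (1d). Given $L_{1t}$, the vector $F_{1t}$ lies in a known coset of $G_1\mathcal D_1$, so (7b) gives (1b). Given $\Omega_1^{ab}$, the input $X_t$ lies in a known coset of $\mathcal C_1+a\mathcal B_1+b\mathcal B_2$, so (7c) gives (1c) for $c=0$.

For $c=1$ and $s_1>0$, let $\tilde Y_t$ be the class of $Y_{1t}$ modulo

$$\mathcal M=H_1(\mathcal A_1+a\mathcal B_1+b\mathcal B_2).$$

Then $\tilde Y$ is a function of $Y_2$. It is also a function of $(F,W_2)$ if $a=1$, and of $(F,W_1)$ if $b=1$. Only the first mutual information in (7e) remains, and it is at most $n\dim\mathcal M\le n\lambda_1^{ab1}$.

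All these bounds hold up to $\varepsilon$. Let $\varepsilon\to0$ along a subsequence on which the splits converge.

*Achievability.* Let $Q$ be constant. Take $S_i,U_i,T_i,Z_i$ uniform on $\mathcal A_i,\mathcal B_i,\mathcal C_i,\mathcal D_i$, respectively. Take $V_i$ uniform on the input space of source $i$. Let all these variables be independent, and define $X$ by (16).

Apart from a term determined by $(S_1,S_2)$, we have $F_i=G_i(V_i+Z_i)$. Also,

$$Y_i=H_i(V_1+V_2+U_1+U_2+Z_i+S_i+T_i),$$

because $T_j,Z_j,S_j\in\ker H_i$. A sum of independent uniform vectors on subspaces is uniform on the sum of those subspaces. Hence $(\hat\kappa,\hat\sigma,\hat\lambda,\hat\tau)=(\kappa,\sigma,\lambda,\tau)$, and Proposition 4 applies. ∎

### Proof of Theorem 3

*Achievability.* Take $V_i=F_i$, $U_i=L_i$ and $T_i=X_i$, with $S_i$ and $Z_i$ constant. The quantities of Section 3 become those of Theorem 3. The stated region is therefore achievable, and it is contained in the achievable region of [1, Theorem 4.1].

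*Converse.* Since $F_{it}$ is a function of $L_{it}$, (7b) gives $s_i=0$. Let $t$ be a uniformly random time and put $Q=(t,F^{t-1})$. By (I), the inputs at time $t$ are independent given $Q$.

Inequality (7a) gives $e_i\le H(F_i|Q)$, and (7d) gives $R_i+e_j+u_j\le H(Y_i)+\varepsilon$, where the variables now denote the symbols at time $t$. For (7c),

$$I(X;Y_i|\Omega_i^{ab})\le\sum_tH(Y_{it}\mid F^t,\ L_{it}\text{ if }a=0,\ L_{jt}\text{ if }b=0)=n\lambda_i^{abc}.$$

Apply the support lemma [18, Appendix C], preserving $P_{X_1X_2}$ and the ten conditional entropies. This gives the bound on $|\mathcal Q|$, and compactness lets $\varepsilon\to0$. The capacity region is thus contained in the stated region, so all three regions coincide. ∎

## 7. The role of noise independence

Theorem 1 assumes independent noises, as does the Gaussian model of [1]. It does not cover Gaussian output feedback, for which see [12, 13]. Noise correlation can produce unbounded feedback gains [19], and the following example shows that some condition such as (3) is needed.

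Let $X_1=(x,x')$ and $X_2=(y,y')$ be pairs of bits, and let $N$ be a uniform noise bit. Over $\mathbb F_2$, set

$$Y_1=x,\qquad Y_2=(x+y,\ x'+y'+N),\qquad F_1=N,\qquad F_2=0 .$$

Source 1 sends $(w_{1,t},w_{1,t+1})$ and source 2 sends $(N_{t-1},w_{2,t})$, where the $w_{i,t}$ are message bits. Destination 2 adds its second output at time $t$ to its first output at time $t+1$ and obtains $w_{2,t}$. Hence $(1,1)$ is achievable.

Now replace $F_1$ by an independent uniform bit. The four marginal channels are unchanged, and (3) holds with $L_1=(x,x'+N)$ and $L_2$ constant. Lemma 5 gives $e_1=s_1=0$, $p_1\le\varepsilon$ and $R_2+u_1\le1+\varepsilon$. Hence $R_1+R_2\le1$.

Any inner bound that depends only on the four marginal channels therefore misses half the sum capacity of the first channel. This includes Proposition 4 and both regions of [1].
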